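\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{nota}[lem]{Notation}
\newtheorem{rque}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\G{\mathbb{G}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title[Haagerup property for quantum reflection groups]{An elementary proof of the Haagerup property for quantum reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lemeux's theorem that the dual of $H_N^{s+}$ has the Haagerup property for all integers $N\ge4$ and $s\ge1$. The proof starts from the defining relations and quotes only general theory. It does not use the fusion rules, Chebyshev polynomials or the Haagerup property of $S_N^+$, and $N=4$ is not a separate case. The required decay comes from two short exact sequences and a comparison of weighted means.
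\end{abstract}

\maketitle

\section*{Introduction}

Haagerup showed in \cite{Haa79} that on a free group the constant function $1$ is a pointwise limit of positive definite functions vanishing at infinity. This approximation property can be read off the group von Neumann algebra, so it makes sense for the dual of any compact quantum group of Kac type. Brannan established it for the duals of $O_N^+$ and $U_N^+$ in \cite{Bra12}, and for the dual of $S_N^+$ in \cite{Bra13}.

Lemeux \cite{Lem15} then treated the quantum reflection groups $H_N^{s+}$ of \cite{BBCC11}, for $N\ge4$ and $1\le s<\infty$. His proof rests on the fusion rules of Banica and Vergnioux \cite{BV09} and on Brannan's description of the central algebra of $S_N^+$. An induction with several cases expresses the characters, restricted to $S_N^+$, as products of Chebyshev polynomials, which are then estimated separately for $N=4$ and $N\ge5$. More general results on free wreath products have appeared since. The same method handles duals of finite groups \cite{Lem14}. Lemeux and Tarrago \cite{LT16} use a monoidal equivalence together with the results of \cite{DFY14} on $SU_q(2)$. Fima and Troupel \cite{FT24} determine the Haar state and build the von Neumann algebra from $L^\infty(S_N^+)$ by amalgamated free products, so that Brannan's theorem is an input.

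The purpose of this note is to prove Lemeux's theorem (Theorem \ref{main}) without any of these tools. Apart from standard facts on finite von Neumann algebras, we use only Woronowicz's Peter--Weyl theory and Tannaka--Krein duality. The case $s=1$, which is Brannan's theorem for $S_N^+$, is proved at the same time.

The argument is as follows. Every irreducible corepresentation lives on an explicit subspace $E_w$ of $(\C^N)^{\otimes|w|}$, where $w$ is a word over $\Z_s$. Two exact sequences show that its character, restricted to $S_N^+$, is a polynomial $P_w$ in the fundamental character, with
\[
Q_w=P_{wj}+\delta_{j,0}P_w,\qquad XP_{wj}=Q_{wj}+Q_w
\]
for auxiliary polynomials $Q_w$. We never solve this recursion. At $X=N$, the logarithmic derivative of each sum is a weighted mean of those of its terms, so removing a term that lies below the mean raises it. This gives $P_w'(N)/P_w(N)\ge|w|/N$, the only estimate needed.

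Several ingredients are borrowed. The plan of restricting characters to $S_N^+$ and applying Brannan's averaging \cite{Bra12} is Lemeux's. The labelling by words comes from \cite{BV09}, and the presentation by intertwiners from \cite{Ban99,Bic04,Pit16}. The spaces $E_w$ are analogues of the ranges of the Jones--Wenzl projections; compare \cite{FW16}. The magic unitary built from two projections is Wang's \cite{Wan98}. The semigroup we obtain is, up to a change of time, the Brownian motion studied by Delhaye \cite{Del26} (see \cite{FKS16} for $s=1$). The bound $|w|/N$ is also used in \cite{Del26}, where it is drawn from Lemeux's product formula and a Chebyshev estimate of \cite{FHLUZ17}. Our contribution is the direct route to this bound, through Lemmas \ref{exact} and \ref{slope}.

Section \ref{prelim} contains the definitions and the general facts we need. In Section \ref{char} we derive the recursion, and in Section \ref{hap} we prove the theorem.

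\section{Preliminaries}\label{prelim}

We refer to \cite{Wor87} for the basic theory. Let $\G=(C(\G),\Delta)$ be a compact quantum group of Kac type, so that its Haar state $h$ is a trace. For $\alpha\in\Irr(\G)$, let $u^\alpha$ be a unitary representative, $d_\alpha$ its dimension and $\chi_\alpha$ its character. Let $p_\alpha$ be the orthogonal projection of $L^2(\G)$ onto the span of the coefficients of $u^\alpha$. The vectors $\sqrt{d_\alpha}\,u^\alpha_{ab}$ form an orthonormal basis of $L^2(\G)$.

\subsection{Haagerup property and averaging}

We call a map on $L^\infty(\G)$ a \emph{Markov map} if it is normal, unital, completely positive and $h$-preserving. Such a map extends to a contraction of $L^2(\G)$. Markov maps are stable under composition. They are also stable under pointwise $L^2$-limits, because bounded $L^2$-Cauchy sequences converge strongly in $L^\infty(\G)$, and a positive $h$-preserving map is automatically normal.

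\begin{defi}
The dual of $\G$ has the \emph{Haagerup property} if the identity of $L^\infty(\G)$ is a pointwise $L^2$-limit of Markov maps that are compact on $L^2(\G)$.
\end{defi}

We need a special case of Brannan's averaging theorem \cite[Theorem 3.7]{Bra12}, and we include its proof.

\begin{lem}\label{average}
Let $\sigma:C(\G)\to M_2(\C)$ be a unital $*$-homomorphism and put $\phi(x)=\sigma(x)_{11}$. Then
\[
T_\phi=\sum_{\alpha\in\Irr(\G)}\frac{\phi(\chi_\alpha)}{d_\alpha}\,p_\alpha
\]
is a Markov map.
\end{lem}

\begin{proof}
By invariance of $h$, the $*$-homomorphisms $(\id\otimes\sigma)\Delta$ and $\Delta$ preserve the normalized traces, so they extend to normal embeddings of $L^\infty(\G)$. Taking the $(1,1)$ entry of the first shows that $R=(\id\otimes\phi)\Delta$ is a Markov map. The Hilbert space adjoint $\Delta^*$ of the second is the trace-preserving conditional expectation onto $\Delta(L^\infty(\G))$, followed by $\Delta^{-1}$. Hence $\Delta^*(R\otimes\id)\Delta$ is a Markov map. The orthogonality relations give $\Delta^*(u^\alpha_{ac}\otimes u^\alpha_{c'b})=\delta_{cc'}u^\alpha_{ab}/d_\alpha$, so this map sends $u^\alpha_{ab}$ to
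\[
\sum_{c,c'}\phi(u^\alpha_{cc'})\,\Delta^*(u^\alpha_{ac}\otimes u^\alpha_{c'b})=\frac{\phi(\chi_\alpha)}{d_\alpha}\,u^\alpha_{ab}.\qedhere
\]
\end{proof}

\subsection{Quantum reflection groups}

From now on, $N\ge4$ and $s\ge1$ are fixed integers. The letters $a,b,c,d$ denote elements of $\{1,\dots,N\}$, and $i,j$ denote elements of $\Z_s$.

\begin{defi}[\cite{BBCC11}]\label{defH}
$C(H_N^{s+})$ is the universal unital $C^*$-algebra on normal generators $U_{ab}$ such that the matrix $U=(U_{ab})$ and its transpose are unitary, and each $U_{ab}U_{ab}^*$ is a projection equal to $U_{ab}^s$. The coproduct makes $U$ a corepresentation.
\end{defi}

Since $U$ and its transpose are unitary, $H_N^{s+}$ is of Kac type. For $s=1$ we obtain $S_N^+$. Its fundamental matrix $v$ is the universal magic unitary, that is, the universal matrix of projections whose rows and columns sum to $1$. We write $\chi=\sum_av_{aa}$, and we let $\pi:C(H_N^{s+})\to C(S_N^+)$ be the morphism $U_{ab}\mapsto v_{ab}$.

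The powers $U_{ab}^k$, $k\ge1$, depend only on $k$ modulo $s$. This defines $U^{(j)}_{ab}$ for $j\in\Z_s$, with adjoint $U^{(-j)}_{ab}$. The support projections $U^{(0)}_{ab}$ sum to $1$ along each row and column, so they are orthogonal along each row and column. Therefore
\begin{equation}\label{rel}
\begin{gathered}
U^{(i)}_{ab}U^{(j)}_{ac}=\delta_{bc}U^{(i+j)}_{ab},\qquad
U^{(i)}_{ba}U^{(j)}_{ca}=\delta_{bc}U^{(i+j)}_{ba},\\
\sum_bU^{(0)}_{ab}=\sum_bU^{(0)}_{ba}=1,
\end{gathered}
\end{equation}
and each $U_j=(U^{(j)}_{ab})$ is a unitary corepresentation, with $\pi(U_j)=v$.

Conversely, let $W_j$, $j\in\Z_s$, be unitary matrices over a $C^*$-algebra that satisfy \eqref{rel}. Summing the second relation over $a$, with $j=-i$, shows that the transpose of $W_{-i}$ is $W_i^*$. Together with the first relation, this shows that $W_1$ satisfies the relations of Definition \ref{defH}, and that the $W_j$ are its entrywise powers. So $C(H_N^{s+})$ is universal for unitary matrices satisfying \eqref{rel}.

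\begin{nota}
Let $V=\C^N$, with orthonormal basis $(e_a)$. For a word $w=j_1\dots j_n$ over $\Z_s$, of length $|w|=n\ge0$, let $V_w$ be the space $V^{\otimes n}$ carrying the corepresentation $U_w=U_{j_1}\otimes\dots\otimes U_{j_n}$. Define $m:V\otimes V\to V$ and $\tau:V\to\C$ by
\[
m(e_a\otimes e_b)=\delta_{ab}e_a,\qquad \tau(e_a)=1.
\]
The \emph{lowering maps} are the maps
\[
\id\otimes m\otimes\id:V_{xijy}\to V_{x(i+j)y},\qquad \id\otimes\tau\otimes\id:V_{x0y}\to V_{xy},
\]
where $x,y$ are words. Their adjoints are the \emph{raising maps}. The relations \eqref{rel} say exactly that all these maps are intertwiners.
\end{nota}

We use Tannaka--Krein duality \cite[Theorem 1.3]{Wor88} in the following form. Let linear spaces $\mathcal C(w,w')\subset B(V_w,V_{w'})$ contain the identities and be stable under composition, tensor product and adjoint. Assume that $\sum_ae_a\otimes e_a\in\mathcal C(\emptyset,j(-j))$ for all $j$. Consider the universal $C^*$-algebra generated by the entries of unitary matrices $W_j$ subject to $TW_w=W_{w'}T$ for all $w,w'$ and all $T\in\mathcal C(w,w')$. Then every intertwiner from $W_w$ to $W_{w'}$ belongs to $\mathcal C(w,w')$.

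The spans of the products of lowering and raising maps satisfy these hypotheses, since $m^*\tau^*(1)=\sum_ae_a\otimes e_a$. We have just seen that the corresponding universal algebra is $C(H_N^{s+})$. This gives:

\begin{prp}\label{TK}
Every intertwiner from $U_w$ to $U_{w'}$ is a linear combination of products, possibly empty, of lowering and raising maps.
\end{prp}

\section{Characters and their restrictions to the quantum permutation group}\label{char}

Let $E_w\subset V_w$ be the intersection of the kernels of all lowering maps defined on $V_w$, with $E_\emptyset=\C$. It is a subcorepresentation of $U_w$, and we denote its character by $\chi_w$.

\begin{prp}\label{irr}
Every irreducible corepresentation of $H_N^{s+}$ is equivalent to some $E_w$.
\end{prp}

\begin{proof}
A raising map followed by a lowering map is either a scalar, or equal to a lowering map followed by a raising map. Indeed, the two maps can be interchanged if they involve disjoint tensor factors. The other cases are the identities
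\begin{gather*}
mm^*=(\tau\otimes\id)m^*=(\id\otimes\tau)m^*=\id,\qquad \tau\tau^*=N,\\
(m\otimes\id)(\id\otimes m^*)=m^*m
\end{gather*}
and their adjoints, all of which respect the labels. So in Proposition \ref{TK} we may assume that the lowering maps act first. A nonempty product of this form from $V_w$ to itself preserves length, so it starts with a lowering map and vanishes on $E_w$. Thus every self-intertwiner of $U_w$ acts on $E_w$ as a scalar.

The coefficients of the $U_w$ span a dense subspace of $C(H_N^{s+})$. Hence any irreducible corepresentation is realized on a subspace $E$ of some $V_w$. Take $w$ as short as possible. By Schur's lemma every lowering map vanishes on $E$, so $E\subset E_w$. The orthogonal projection onto $E$ acts on $E_w$ as a scalar, and therefore $E=E_w$.
\end{proof}

We now describe $E_{wj}$ in terms of $E_w$. For $f\in V^{\otimes n}$ with $n\ge1$, write $f=\sum_af_a\otimes e_a$. Put
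\[
E_w^a=\{f\in E_w: f_a=0\},\qquad F_w=\bigoplus_aE_w^a\otimes e_a,
\]
with the convention $E_\emptyset^a=\C$, so that $F_\emptyset=V$. Since
\begin{equation}\label{mlast}
(\id\otimes m)(f\otimes e_a)=f_a\otimes e_a,
\end{equation}
the space $F_w$ is the kernel of $\id\otimes m$ on $E_w\otimes V$ when $w\ne\emptyset$. The only further lowering map on $V_{wj}$ is $\id\otimes\tau$, which occurs when $j=0$. Hence
\begin{equation}\label{step}
E_{wj}=F_w\quad(j\ne0),\qquad E_{w0}=\Big\{f\in F_w:\sum_af_a=0\Big\}.
\end{equation}

\begin{lem}\label{exact}
For every word $w$ and every $j\in\Z_s$, the following sequences are exact:
\begin{gather*}
0\longrightarrow E_{w0}\longrightarrow F_w\xrightarrow{\ \id\otimes\tau\ }E_w\longrightarrow0,\\
0\longrightarrow F_{wj}\longrightarrow E_{wj}\otimes V\xrightarrow{\ \id\otimes m\ }F_w\longrightarrow0.
\end{gather*}
\end{lem}

\begin{proof}
In view of \eqref{mlast} and \eqref{step}, only surjectivity needs a proof. We obtain it while proving, by induction on $|w|$, that
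\begin{equation}\label{span}
E_w=E_w^c+E_w^d\qquad\text{whenever }c\ne d.
\end{equation}
This is clear for the empty word. Assume it for $w$. Then the first map, whose range is $\sum_aE_w^a$, is onto.

Let $a\ne b$ and $\xi\in E_w^a$. As $N\ge4$, we can choose $c,d$ such that $a,b,c,d$ are distinct. Write $\xi=\xi'+\xi''$ with $\xi'\in E_w^c$ and $\xi''\in E_w^d$, and put
\[
g=\xi\otimes e_a-\xi'\otimes e_c-\xi''\otimes e_d.
\]
Then $g\in E_{wj}$ by \eqref{step}, with $g_a=\xi$ and $g_b=0$. The second map sends $g\otimes e_a$ to $\xi\otimes e_a$, so it is onto. Finally, given $f\in E_{wj}$, take $\xi=f_a$. Then $f=(f-g)+g\in E_{wj}^a+E_{wj}^b$, which is \eqref{span} for $wj$.
\end{proof}

Define polynomials $P_w,Q_w\in\Z[X]$ recursively by $P_\emptyset=1$, $Q_\emptyset=X$ and
\begin{equation}\label{rec}
Q_w=P_{wj}+\delta_{j,0}P_w,\qquad XP_{wj}=Q_{wj}+Q_w.
\end{equation}
The first equation determines $P_{wj}$, and the second then determines $Q_{wj}$.

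\begin{prp}\label{image}
For every word $w$ we have $\pi(\chi_w)=P_w(\chi)$. Moreover $P_w(N)=\dim E_w>0$ and $Q_w(N)=\dim F_w>0$.
\end{prp}

\begin{proof}
The maps $m$ and $\tau$ intertwine tensor powers of $v$. So the sequences of Lemma \ref{exact} are exact sequences of corepresentations of $S_N^+$. Together with $E_{wj}=F_w$ for $j\ne0$, they show that the $S_N^+$-characters of $E_w$ and $F_w$ obey \eqref{rec} with $X=\chi$, and that their dimensions obey it with $X=N$. The two surjections also show that $E_w\ne0$ implies $F_w\ne0$, which in turn implies $E_{wj}\ne0$.
\end{proof}

\begin{rque}
A reader who prefers to quote the fusion rules may skip Proposition \ref{TK} and the proofs in this section. By \cite{BV09}, the irreducible characters are indexed by words, with $\pi(\chi_j)=\chi-\delta_{j,0}$ and
\[
\chi_{wi}\chi_j=\chi_{wij}+\chi_{w(i+j)}+\delta_{i+j,0}\chi_w.
\]
Since $P_{w(i+j)}+\delta_{i+j,0}P_w=Q_w$ and $(X-\delta_{j,0})P_{wi}-Q_w=P_{wij}$, induction gives $\pi(\chi_w)=P_w(\chi)$. Applying the counit shows that $P_w(N)$ is the dimension, and then $Q_w(N)=P_{w0}(N)+P_w(N)>0$. Nothing more is used below.
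\end{rque}

\section{Haagerup property for quantum reflection groups}\label{hap}

For a real polynomial $P$ with $P(N)>0$, put $\lambda(P)=P'(N)/P(N)$.

\begin{lem}\label{slope}
For every word $w$ we have $\lambda(P_w)\ge|w|/N$.
\end{lem}

\begin{proof}
If $A(N)>0$ and $B(N)>0$, then $\lambda(A+B)$ is the mean of $\lambda(A)$ and $\lambda(B)$ with weights $A(N)$ and $B(N)$. Hence
\begin{equation}\label{mean}
\lambda(A+B)\ge\lambda(B)\quad\Longrightarrow\quad\lambda(A)\ge\lambda(A+B).
\end{equation}
We show by induction that $\lambda(Q_w)\ge\lambda(P_w)+1/N$. For the empty word this is an equality. If it holds for $w$, then
\begin{equation}\label{gain}
\lambda(P_{wj})\ge\lambda(Q_w)\ge\lambda(P_w)+1/N.
\end{equation}
Indeed $P_{wj}=Q_w$ for $j\ne0$, and for $j=0$ we apply \eqref{mean} to $Q_w=P_{w0}+P_w$. In particular $\lambda(XP_{wj})=\lambda(P_{wj})+1/N\ge\lambda(Q_w)$. So \eqref{mean} applies to $XP_{wj}=Q_{wj}+Q_w$, and gives $\lambda(Q_{wj})\ge\lambda(P_{wj})+1/N$. This completes the induction. Thus \eqref{gain} holds for all $w$ and $j$, and the lemma follows from $\lambda(P_\emptyset)=0$.
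\end{proof}

\begin{thm}[Lemeux]\label{main}
For all integers $N\ge4$ and $s\ge1$, the dual of $H_N^{s+}$ has the Haagerup property.
\end{thm}

\begin{proof}
For $t\in(0,1]$, let $q_\pm\in M_2(\C)$ be the projections onto the unit vectors $(\sqrt{1-t},\pm\sqrt t)$. The magic unitary
\[
\begin{pmatrix}q_+&1-q_+\\1-q_+&q_+\end{pmatrix}\oplus
\begin{pmatrix}q_-&1-q_-\\1-q_-&q_-\end{pmatrix}\oplus I_{N-4}
\]
defines a unital $*$-homomorphism $\sigma_t:C(S_N^+)\to M_2(\C)$, and
\[
\sigma_t(\chi)=2q_++2q_-+(N-4)=\begin{pmatrix}N-4t&0\\0&N-4+4t\end{pmatrix}.
\]
Put $\phi_t(x)=\sigma_t(\pi(x))_{11}$. By Proposition \ref{image}, $\phi_t(\chi_w)=P_w(N-4t)$.

By Proposition \ref{irr}, there is a set $\mathcal W$ of words such that the $E_w$, $w\in\mathcal W$, represent each irreducible class exactly once. Write $p_w$ for the corresponding projections of $L^2(H_N^{s+})$. By Lemma \ref{average}, for every $n\ge1$ the operator
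\[
\big(T_{\phi_{t/n}}\big)^n=\sum_{w\in\mathcal W}\left(\frac{P_w(N-4t/n)}{P_w(N)}\right)^{n}p_w
\]
is a Markov map. As $n\to\infty$, these contractions converge on the range of each $p_w$, hence strongly, to
\[
\Phi_t=\sum_{w\in\mathcal W}e^{-4t\lambda(P_w)}\,p_w .
\]
So $\Phi_t$ is a Markov map. By Lemma \ref{slope}, the coefficient of $p_w$ lies in $(0,e^{-4t|w|/N}]$. Each $p_w$ has finite rank and there are finitely many words of each length, so $\Phi_t$ is compact on $L^2(H_N^{s+})$. As $t\to0$ every coefficient tends to $1$, and therefore the contractions $\Phi_t$ converge strongly to the identity.
\end{proof}

\end{document}
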